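\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Long-distance transport of a two-site polaron coupled to quantum optical phonons in a tilted atom array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polaron pulled by a constant force can pass the work done on it to the lattice and so escape Bloch oscillations. In the Su-Schrieffer-Heeger--Fr\"ohlich model of Rydberg-dressed atom arrays, semiclassical simulations have shown narrow wave packets moving in this way for a finite time. Here we prove that non-spreading transport takes place under the exact quantum evolution, with no variational Ansatz and no phonon cutoff. For heavy atoms and weak hopping, an excitation launched by setting three atoms in motion stays on two adjacent sites with probability close to one. Its velocity $v$ is fixed, to leading order, by $F=8E\sin^2(\omega/2v)\sin^2(\omega/v)$, where $F$ is the force, $E$ the self-trapping energy and $\omega$ the phonon frequency. The distance covered grows as the inverse hopping raised to a power proportional to $E/F$. This holds for every on-site potential below a threshold that depends neither on the distance nor on the hopping. Finally, we show that a fast modulation of the tilt brings the Rydberg couplings into the required regime.
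\end{abstract}
\maketitle

\section{Introduction}

A particle that deforms the surrounding lattice can be trapped by its own deformation. This idea of Landau \cite{Landau} took its standard lattice forms in the works of Holstein \cite{Holstein} and of Su, Schrieffer and Heeger (SSH) \cite{SSH}. In a constant field the lattice also absorbs energy, which makes a steady drift possible \cite{Thornber}. With classical phonons, uniformly moving polarons have been described by continuum approximations and simulations, their velocity being set by the energy left in a vibrating wake \cite{Basko,Lakhno,LK}. With quantum phonons, the drift along a Wannier-Stark ladder has been studied numerically and diagrammatically \cite{Bonca,Vidmar,Cheung}. It is not obvious that a narrow moving packet survives quantization. In the strong-coupling calculations of Ref.~\cite{Vidmar}, for example, a weakly driven polaron performs almost undamped Bloch oscillations.

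Arrays of Rydberg-dressed atoms are a natural platform for this question \cite{Wuster,Hague,Stojanovic}. Kosior, Kokkelmans, Lewenstein, Zakrzewski and P\l{}odzie\'n \cite{Kosior} derived for them a tilted chain with both SSH and Fr\"ohlich couplings. They found parameter windows in which a narrow packet moves at almost constant velocity, even in a random potential. Their evidence is numerical, is limited to 401 sites, and rests on the Davydov Ansatz, in which the phonons are classical. We are not aware of a proof of such transport, with or without this Ansatz.

In this paper we give a proof for the fully quantized Hamiltonian of Ref.~\cite{Kosior} with optical phonons. We obtain the velocity in closed form, reach arbitrarily long distances, and control each realization of the disorder. We also prove the corresponding statement for the Davydov equations. The results concern an asymptotic regime of heavy atoms and weak hopping, and a prepared initial state.

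Several ingredients are borrowed. Hopping at the coincidence of two site energies is Holstein's picture \cite{Holstein}, and the influence of one hop on the next was studied by Emin \cite{Emin}. Constructing a lattice wave from a piecewise linear equation and then checking its consistency goes back to Atkinson and Cabrera \cite{AC}. The Gaussian Born-Oppenheimer approximation is due to Hagedorn \cite{Hagedorn}. The new element is an explicit travelling polaron that is both spectrally isolated and attracting. Because it attracts, the errors of the Gaussian approximation grow only polynomially with the distance.

The rest of the paper has three parts. Section~\ref{sec:model} introduces the model and the initial state. Section~\ref{sec:results} states the results and relates them to Rydberg arrays. Section~\ref{sec:proof} contains the derivation.

\section{The model and its initial state}
\label{sec:model}

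\subsection{Hamiltonian and scales}

We consider one excitation on a finite open chain, with $\hbar=1$ and
\begin{align}
\hat H={}&\sum_j\Big(-\frac{1}{2m}\frac{\partial^2}{\partial u_j^2}+\frac{m\omega^2}{2}u_j^2\Big)
+\sum_j\big[J_0+g_J(u_{j+1}-u_j)\big]\big(\hat a^\dagger_{j+1}\hat a_j+\text{H.c.}\big)\nonumber\\
&+\sum_j\big[-Fj+\epsilon_j+g_W(u_{j+1}-u_{j-1})\big]\hat n_j .
\label{eq:H}
\end{align}
Displacements beyond the ends are set to zero. This is the model of Ref.~\cite{Kosior} with optical phonons. The reflection $u_j\to-u_{-j}$, $\hat a_j\to\hat a_{-j}$ allows us to take $F>0$.

We measure energies, including $\epsilon_j$, in units of $E=g_W^2/(m\omega^2)$ and time in units of $1/\omega$. We put $u_j=-(E/g_W)x_j$ and
\begin{equation}
f=\frac FE,\qquad h=\frac\omega E,\qquad J_0=\delta\lambda_0E,\qquad g_J=-\delta\lambda_1g_W .
\end{equation}
The numbers $\lambda_0,\lambda_1$ are fixed, and $\delta$ sets the overall strength of the hopping. The Schr\"odinger equation becomes
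\begin{equation}
ih\,\partial_t\Psi=\Big[\tfrac12(\hat p^2+x^2)+H(x)\Big]\Psi,\qquad \hat p=-ih\nabla .
\label{eq:S}
\end{equation}
Here $H(x)$ is the real tridiagonal matrix, in the site basis $e_j$, with diagonal and off-diagonal entries
\begin{equation}
W_j=-fj+\epsilon_j-x_{j+1}+x_{j-1},\qquad K_j=\delta\big[\lambda_0+\lambda_1(x_{j+1}-x_j)\big].
\end{equation}
The Davydov Ansatz replaces Eq.~\eqref{eq:S} by
\begin{equation}
ih\dot\psi=H(q)\psi,\qquad \ddot q=-q-\langle\psi,\nabla H\,\psi\rangle ,
\label{eq:D}
\end{equation}
where $q$ is the classical displacement field. The disorder is an arbitrary sequence $\epsilon_j$, whose strength we measure by $w=\max_j|\epsilon_{j+1}-\epsilon_j|$.

\subsection{Initial state and observables}

Throughout, $0<f\le1/10$. We define $\beta\in(0,1/8)$, $\gamma=\cos\beta$ and $\theta=\pi-\beta$ by
\begin{equation}
f=8\cos^2\frac\beta2\,\sin^2\beta=4(1+\gamma)(1-\gamma^2).
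\label{eq:f}
\end{equation}
The solution is unique, since the right-hand side increases on this interval from $0$ to more than $0.12$. We assume
\begin{equation}
\lambda_0+2\gamma(1+\gamma)\lambda_1\ne0,
\label{eq:nd}
\end{equation}
which will mean that the active bond is not cut at the moment of a hop. The bare hopping $J_0$ may vanish.

We introduce three functions,
\begin{equation}
\begin{aligned}
q_1(s)&=1-\cos s,\\
q_0(s)&=\cos s+\cos(s-\beta),\\
q_{-1}(s)&=-1+\cos s-\cos(s-\beta)-\cos(s-2\beta),
\end{aligned}
\label{eq:front}
\end{equation}
and set $s_*=(\pi+\beta)/2$. Initially the excitation is on site $0$. The atoms $k=-1,0,1$ are in coherent states with position $q_k(s_*)$ and momentum $\dot q_k(s_*)$, and all other atoms are in their vibrational ground states. For small $f$ these positions approach $(-1,0,1)$ and the momenta approach $(1,-2,1)$.

We follow the densities $\rho_j(t)=\langle\hat n_j\rangle$. They determine the center of mass $X=\sum_jj\rho_j$ and the participation ratio $\mathrm{PR}=(\sum_j\rho_j^2)^{-1}$.

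\section{Polaron dynamics: results and experimental considerations}
\label{sec:results}

\subsection{Non-spreading transport}

Let $d=\lfloor1/f\rfloor\ge10$ and $\mu=w+\delta|\ln\delta|$. All positive constants $C,c,\delta_0,w_0$ below depend only on $f,\lambda_0,\lambda_1$. In particular, they do not depend on the distance or on the length of the chain.

\begin{theorem}\label{th:Q}
Let $0<\delta\le\delta_0$, $w\le w_0$, $h>0$ and $n\ge1$, and let the chain contain the sites $-d-1,\dots,n+d+2$. There are times $0=t_0<t_1<\dots<t_n$, independent of $h$, with
\begin{equation}
|t_{j+1}-t_j-\theta|\le C\mu ,
\label{eq:times}
\end{equation}
such that the exact solution of Eq.~\eqref{eq:S} satisfies
\begin{equation}
1-\rho_j(t)-\rho_{j+1}(t)\le C(\delta+\eta)^2\quad(t_j\le t\le t_{j+1}),\qquad
1-\rho_j(t_j)\le C(\delta+\eta)^2,
\label{eq:loc}
\end{equation}
where
\begin{equation}
\eta=\frac{n^{5/2}\sqrt h}{\delta^2}+\frac{n\,\delta^{d+1}}{h}.
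\label{eq:eta}
\end{equation}
\end{theorem}

\emph{Velocity.} In the original units the polaron moves at $v=\omega/\theta$ sites per unit time, up to a relative error $O(\mu)$. By Eq.~\eqref{eq:f},
\begin{equation}
F=8E\sin^2\frac{\omega}{2v}\,\sin^2\frac\omega v,\qquad
v\simeq\frac\omega\pi\Big(1+\frac1\pi\sqrt{\frac F{8E}}\Big)\quad(F\ll E).
\end{equation}
A weakly driven polaron thus advances by about one site per half period of the trap.

\emph{Distance.} The error is small in the whole window $n\delta^{d+1}\ll h\ll\delta^4n^{-5}$, so no resonance has to be tuned. The choice $h=\delta^{(5d+9)/6}$ gives
\begin{equation}
\eta=\Big(\frac nL\Big)^{5/2}+\frac nL,\qquad
L=\Big(\frac1\delta\Big)^{(\lfloor E/F\rfloor-3)/6}.
\end{equation}
The excitation therefore stays on two sites over any distance $n\ll L$. Take a chain of $N=2(n+d+2)+1$ sites centered at the origin, and let $\delta\to0$ and $n\to\infty$ with $n/L\to0$. Equation~\eqref{eq:loc} gives $\mathrm{PR}(t_n)\to1$ and $X(t_n)/n\to1$. The figure of merit $\xi=|X|/\mathrm{PR}$ of Ref.~\cite{Kosior} then attains its largest possible value, $N/2$, asymptotically.

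\emph{Disorder.} No average over $\epsilon_j$ is taken. Since $w_0$ does not depend on $\delta$, the disorder may exceed the hopping by an arbitrarily large factor.

The same polaron solves the Davydov equations. In the next statement, $\chi_0$ is the lowest eigenvector of $H(q(0))$ restricted to the sites $-d,\dots,d+1$. It differs from $e_0$ by $O(\delta)$.

\begin{theorem}\label{th:D}
In the setting of Theorem~\ref{th:Q}, let $\nu=n(h\delta^{-3}+\delta^{d+1}/h)$ and assume $n\nu^2\le c$. Solve Eq.~\eqref{eq:D} with $\psi(0)=\chi_0$ and the same initial positions and momenta. Then Eq.~\eqref{eq:loc} holds for $\rho_j=|\psi_j|^2$ with $\nu$ in place of $\eta$, at times that obey Eq.~\eqref{eq:times} with $\mu+\nu+n\nu^2$ in place of $\mu$.
\end{theorem}

For $h=\delta^{(d+4)/2}$ this covers distances of order $\delta^{-(d-2)/3}$.

\subsection{Rydberg-dressed arrays}

In the setup of Ref.~\cite{Kosior}, a single parameter $\kappa$ fixes $J_0$, $g_J$ and $g_W$, and $g_J/g_W=(1+\kappa^2)/(2\kappa)$. This ratio is never small. It can be reduced by modulating the tilt, a standard way to suppress hopping \cite{DK} that has also been applied to electron-phonon models \cite{Dutreix}.

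Add to Eq.~\eqref{eq:H} the term $A\Omega\cos(\Omega t)\sum_jj\hat n_j$, with $t$ in the original units. A diagonal gauge transformation removes it and leaves the densities unchanged. It multiplies the whole hopping term, including its SSH part, by $e^{\pm iA\sin\Omega t}$, and it does not affect $g_W$. The time average of this factor is the Bessel function $\mathcal J_0(A)$.

On a fixed chain and time interval, the evolution converges to the averaged one as $\Omega\to\infty$. To see this, integrate the oscillating remainder by parts once in Duhamel's formula, which produces a factor $1/\Omega$. The other factors are bounded, because the remainder is affine in $u$ and the averaged evolution preserves Schwartz functions.

The averaged model has
\begin{equation}
\delta=\mathcal J_0(A),\qquad \lambda_0=J_0/E,\qquad \lambda_1=-(1+\kappa^2)/(2\kappa).
\end{equation}
Choosing $A$ just below the first zero of $\mathcal J_0$ makes $\delta$ as small as required. For sufficiently large $\Omega$, Theorem~\ref{th:Q} therefore applies to the modulated model at every admissible $\kappa$, apart from the single value of $J_0/E$ excluded by Eq.~\eqref{eq:nd}.

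\section{Derivation of the dynamics}
\label{sec:proof}

We first construct the polaron in the limit of vanishing hopping and show that it attracts nearby motions. We then restore the hopping, the disorder and the quantum fluctuations.

\subsection{Formation of the travelling polaron}

Let $\epsilon_j=0$ and consider the following limiting rule. The excitation sits on one site $j$, and the atoms obey
\begin{equation}
\ddot q_k+q_k=-\partial_kW_j=\delta_{k,j+1}-\delta_{k,j-1}.
\label{eq:rule}
\end{equation}
It moves to $j+1$ when $W_{j+1}-W_j$ changes sign. Denote by $\tau_j$ its arrival time at site $j$. Atoms that are at rest before it comes move according to
\begin{equation}
q_k=y_{k-1}-y_{k+1},\qquad y_k(t)=G(t-\tau_k)-G(t-\tau_{k+1}),
\label{eq:y}
\end{equation}
where $G(t)=1-\cos t$ for $t\ge0$ and $G(t)=0$ otherwise.

Try $\tau_j=j\theta$. For $t=s\in[0,\theta]$, Eq.~\eqref{eq:y} gives $q_k=0$ for $k\ge2$ and reproduces Eq.~\eqref{eq:front} for $|k|\le1$. The atoms $k\le-2$ form the wake. They oscillate freely with amplitude $4\cos(\beta/2)\sin\beta\le4\beta$, and
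\begin{equation}
q_{-2}=\cos(s-2\beta)+\cos(s-3\beta)-\cos s-\cos(s-\beta).
\end{equation}
By Eq.~\eqref{eq:f}, each of them carries the energy $f$ that the force supplies in one step.

We must check that the hops occur at the assumed times and that no other level comes close. The occupied level is
\begin{equation}
W_0=-2+2\cos s-\cos(s-\beta)-\cos(s-2\beta)\le-2+3\beta\le-\tfrac{13}8 .
\end{equation}
Ahead, $W_k\ge-kf\ge-1.1$ for $2\le k\le d+1$. Behind, $-q_{-1}\ge1+\cos s-3\beta$ gives $W_{-2}\ge-7\beta$, and $W_k\ge-8\beta\ge-1$ for $k\le-3$.

The two neighbors have $W_1=-f+q_0$ and $W_{-1}=f-q_0+q_{-2}$. The function $q_0=2\cos(\beta/2)\cos(s-\beta/2)$ passes from positive to negative values at $s_*$. Hence $W_1\ge-f$ for $s\le s_*$, and $W_{-1}\ge-4\beta$ for $s\ge s_*$. It remains to examine
\begin{align}
\Delta_+(s)&=W_1-W_0=2-f-\cos s+2\cos(s-\beta)+\cos(s-2\beta),&&s_*\le s\le\theta,\\
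\Delta_-(s)&=W_{-1}-W_0=2+f-4\cos s-\cos(s-\beta)+2\cos(s-2\beta)+\cos(s-3\beta),&&0\le s\le s_* .
\end{align}
Equation~\eqref{eq:f} is equivalent to $f=2+\cos\beta-2\cos2\beta-\cos3\beta$. It follows that
\begin{equation}
\Delta_+(\theta)=\Delta_-(0)=0,\qquad
-\Delta_+'(\theta)=\Delta_-'(0)=(4\gamma^2+4\gamma-2)\sin\beta>0 .
\label{eq:slope}
\end{equation}
Both functions are positive at $s_*$. A further zero in either interval would thus give at least three zeros in one period, counted with multiplicity. This is impossible for a constant plus a sinusoid, so the wave is consistent.

We call the motion from the zero of $q_j$ to the zero of $q_{j+1}$ \emph{stage} $j$. It contains exactly one hop. To it we attach a window of sites and a window of atoms,
\begin{equation}
\Lambda_j=\{j-d,\dots,j+d+1\},\qquad O_j=\{j-d-1,\dots,j+d+2\}.
\end{equation}
We have shown two facts about the stage:
\begin{itemize}
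\item[(a)] The difference $\Delta=W_{j+1}-W_j$ vanishes exactly once, with negative slope.
\item[(b)] All other levels in $\Lambda_j$ exceed $W_{\min}=\min(W_j,W_{j+1})$ by at least $1/2$.
\end{itemize}
Of the atoms $k\le j-2$ we used only the bound $|q_k|\le4\beta$. Both facts therefore remain true when part of the wake is missing, as it is in our initial state.

Let $z$ collect the positions and momenta in $O_j$ at the beginning of the stage, relabelled so that $j=0$. It belongs to the section $\Sigma=\{q_0=0\}$. We define a return map $P_0$ on $\Sigma$ as follows: evolve through the stage, whose duration is $T_0(z)$, drop the last atom of the wake, append an atom at rest in front, and relabel. The hop and the section are crossed transversally, so $P_0$ and $T_0$ are smooth near the motions just described.

The travelling wave is a fixed point $z_*$. The orbit $z^{(j)}$ of our initial data fills one place in the wake per stage, so $z^{(j)}=z_*$ for $j\ge d$.

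\begin{lemma}\label{l:stab}
The spectral radius of $DP_0(z_*)$ is at most $2^{-1/2}$.
\end{lemma}

\begin{proof}
Start near $z_*$. For $j\ge2d+4$, all atoms of $O_j$ have entered the window at rest and obey Eq.~\eqref{eq:y}. The iterate $P_0^j(z)$ is then a fixed smooth function of the last $d+2$ intervals $\theta_k=\tau_{k+1}-\tau_k$. The hopping condition at $\tau_{j+1}$ is $f=2y_j+y_{j-1}-y_{j-2}$, that is,
\begin{equation}
f=G(\theta_j)+2G(\theta_j+\theta_{j-1})-G(\theta_j+\theta_{j-1}+\theta_{j-2}).
\end{equation}
Linearizing at $\theta_k=\pi-\beta$ and dividing by $-\sin\beta$, we find the characteristic equation
\begin{equation}
(4\gamma^2+4\gamma-2)r^2+(4\gamma^2+4\gamma-1)r+4\gamma^2-1=0 .
\end{equation}
Since $0.99<\gamma<1$, the discriminant is below $7^2-4(5.8)(2.9)<0$. The roots are complex conjugate, with $|r|^2=(4\gamma^2-1)/(4\gamma^2+4\gamma-2)\le1/2$. Hence $\|DP_0^j(z_*)\|\le C2^{-j/2}$.
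\end{proof}

We can therefore fix a norm on $\Sigma$, and a ball around $z_*$, in which $\|DP_0\|\le0.8$.

\subsection{The local ground state at finite hopping}

Let $H_j(q)$ be the restriction of $H(q)$ to $\Lambda_j$. It depends only on the atoms in $O_j$. We relabel so that $j=0$ and subtract the bare energy of that site. The disorder then shifts each level in the window by at most $(d+1)w$.

Let $U$ be a small neighborhood, independent of $\delta$, of the finitely many reference paths $q(t)$ that start at $z^{(0)},\dots,z^{(d)}$. For small $U$ and $w_0$, fact (b) holds on $U$ with $1/4$ in place of $1/2$. At the hop, Eq.~\eqref{eq:front} gives $q_1-q_0=2\gamma(1+\gamma)$. By Eq.~\eqref{eq:nd} and fact (a), we thus have $|K_0|\ge c\delta$ wherever $|\Delta|$ is small in $U$.

We write $\cE$ for the lowest eigenvalue of $H_j$, $\chi$ for a real normalized eigenvector, $Q=1-\chi\chi^T$, and $R=(H_j-\cE)^{-1}Q$ for the reduced resolvent. We set $\Gamma=|\Delta|+\delta$ and let $e_{\min}$ be the site with energy $W_{\min}$. The decay of $\chi$ is measured by the norm $\|v\|_*=\max_k\delta^{-l_k}|v_k|$, where $l_k$ is the distance of $k$ from $\{0,1\}$. Both ends of the window have $l_k=d$.

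\begin{lemma}\label{l:spec}
On $U$, for small $\delta$, the gap above $\cE$ is at least $c\Gamma$, and $\chi=\pm e_{\min}+O(\delta/\Gamma)$. Moreover,
\begin{gather}
\|D^k\chi\|_*\le C\delta^{-k}\ \ (0\le k\le3),\qquad \|D^kR\|_*\le C\delta^{-k-1}\ \ (k=0,1),\label{eq:der}\\
|\nabla\cE-\nabla W_{\min}|+|\partial_\parallel\nabla\cE|\le C\delta/\Gamma,\qquad \|D^2\cE\|\le C\delta^2/\Gamma^3,\label{eq:force}
\end{gather}
where $\partial_\parallel$ is any unit derivative in $q$ that leaves $\Delta$ fixed.
\end{lemma}

\begin{proof}
The hopping has norm $O(\delta)$. By Weyl's inequality, $\cE=W_{\min}+O(\delta)$ and the gap is at least $\min(|\Delta|,1/4)-C\delta$. This suffices unless $\Delta=O(\delta)$. In that case, eliminating the other sites shifts the eigenvalues of the central $2\times2$ block by $O(\delta^2)$, while their splitting is at least $2|K_0|\ge c\delta$. This proves the gap bound. The estimate of $\chi$ follows from $Qe_{\min}=R(H_j-\cE)e_{\min}=O(\delta/\Gamma)$.

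If $(H_j-\cE)y=v$, the rows $k\ne0,1$ give $|y_k|\le C(|v_k|+\delta|y_{k-1}|+\delta|y_{k+1}|)$. Iterating outward from the center, we obtain
\begin{equation}
\|y\|_*\le C\big(|y_0|+|y_1|+\|v\|_*+\delta^2\|y\|_*\big).
\end{equation}
The last term can be absorbed. Hence $\|\chi\|_*\le C$ and, since $\|R\|\le C/\delta$, also $\|R\|_*\le C/\delta$. The matrices $\partial H_j$ are constant and bounded in this norm. Equation~\eqref{eq:der} now follows by repeated use of
\begin{equation}
\partial\cE=\langle\chi,\partial H_j\chi\rangle,\qquad
\partial\chi=-R\,\partial H_j\chi,\qquad
\partial R=-R(\partial H_j-\partial\cE)R+R^2\partial H_j\,\chi\chi^T+\chi\chi^T\partial H_j\,R^2 .
\end{equation}

Finally, $\partial H_je_{\min}=(\partial W_{\min})e_{\min}+O(\delta)$. This gives the estimate of $\nabla\cE$ and the bound $\|Q\,\partial H_j\chi\|\le C\delta/\Gamma$. For $\partial_\parallel$ the latter improves to $C\delta$, because $\partial_\parallel W_0=\partial_\parallel W_1$ and $\chi$ is $O(\delta)$ outside these two sites. Inserting these bounds and $\|R\|\le C/\Gamma$ into $\partial\partial'\cE=-2\langle\partial H_j\chi,R\,\partial'H_j\chi\rangle$ completes the proof.
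\end{proof}

We also need to compare consecutive windows at the end of stage $j$. There $\chi_j$ and $\chi_{j+1}$ are close to $\pm e_{j+1}$, and both gaps are of order one. By Eq.~\eqref{eq:der}, deleting the component of $\chi_j$ on site $j-d$ changes it by $O(\delta^d)$. The result is an approximate eigenvector of $H_{j+1}$ with residual $O(\delta^{d+1})$. Choosing the signs successively, we get
\begin{equation}
\|\chi_{j+1}-\chi_j\|+|\nabla\cE_{j+1}-\nabla\cE_j|\le C\delta^d ,
\label{eq:match}
\end{equation}
where the second bound follows from the first and from $\nabla\cE_j=\langle\chi_j,\nabla H\chi_j\rangle$.

\subsection{Robustness against hopping and disorder}

We now define a classical trajectory, with the initial positions and momenta of Sec.~\ref{sec:model}, by
\begin{equation}
\ddot q=-q-\nabla\cE_j(q),\qquad t_j\le t\le t_{j+1},
\label{eq:BO}
\end{equation}
where $t_{j+1}$ is the zero of $q_{j+1}$ near $t_j+\theta$. Atoms ahead of $O_j$ remain at rest, and those behind it have no further influence. Each stage thus defines a return map $P$ and a duration $T$, which depend on $\delta$ and on the local disorder.

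\begin{lemma}\label{l:map}
In fixed neighborhoods of $z^{(0)},\dots,z^{(d)}$, the maps $P,T$ differ from $P_0,T_0$ by at most $C\mu$ in the $C^1$ norm. The path stays in $U$, and $\int\|D^2\cE\|\,dt\le C$ over a stage. A small additional force bounded by $\varphi$ changes the path, $P$ and $T$ by at most $C\varphi$.
\end{lemma}

\begin{proof}
The limiting rule depends smoothly on the disorder, through a constant shift of $\Delta$. This accounts for a difference $O(w)$, and we may compare Eqs.~\eqref{eq:BO} and \eqref{eq:rule} at equal disorder.

By fact (a), there is a fixed layer $|\Delta|\le\Delta_0$ that the reference path crosses once, with $\dot\Delta\le-c$. Outside it, Eq.~\eqref{eq:force} shows that the two vector fields are $O(\delta)$-close in $C^1$.

Inside it, we use $\Delta$ as the independent variable. With $q_\parallel$ the remaining linear coordinates and $p=\dot q$,
\begin{equation}
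\frac{dq_\parallel}{d\Delta}=\frac{p_\parallel}{\nabla\Delta\cdot p},\qquad
\frac{dp}{d\Delta}=-\frac{q+\nabla\cE}{\nabla\Delta\cdot p},\qquad
\frac{dt}{d\Delta}=\frac1{\nabla\Delta\cdot p}.
\end{equation}
The limiting system has $\nabla W_{\min}$ in place of $\nabla\cE$. It jumps only in the independent variable and is smooth in the unknowns. By Eq.~\eqref{eq:force}, the right-hand sides of the two systems, and their first derivatives in $(q_\parallel,p)$, are uniformly bounded and differ by at most $C\delta/(|\Delta|+\delta)$. The integral of this difference is $O(\delta|\ln\delta|)$.

Gronwall's inequality, applied to the equations and to their linearizations, gives the same bound for the solutions and for their derivatives with respect to the initial data. It also gives the statement about an additional force. The boundaries of the layer and the final section are crossed transversally, so the three pieces of the stage can be composed. Finally, $\int\delta^2(|\Delta|+\delta)^{-3}d\Delta\le1$.
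\end{proof}

For small $\delta_0$ and $w_0$, every return map therefore has $\|DP\|\le0.9$ in the ball around $z_*$, and there
\begin{equation}
\|P(z)-z_*\|\le0.9\,\|z-z_*\|+C\mu .
\label{eq:contr}
\end{equation}
After the first $d$ stages the trajectory is within $C\mu$ of $z_*$. By Eq.~\eqref{eq:contr} it remains so for all later stages, whatever the sequence $\epsilon_j$. This proves Eq.~\eqref{eq:times}.

The growth of quantum fluctuations will be governed by the linearized equation
\begin{equation}
\ddot\zeta=-\zeta-D^2\cE_j(q(t))\,\zeta,\qquad t_j\le t\le t_{j+1}.
\label{eq:lin}
\end{equation}

\begin{lemma}\label{l:lin}
During stage $j\le\delta^{-d}$, each $\zeta_k$ and $\dot\zeta_k$ with $k\in O_j$ is a linear combination of the initial data of at most $j+2d+4$ atoms, with coefficients bounded by $C$.
\end{lemma}

\begin{proof}
Only atoms in $O_0\cup\dots\cup O_j$ contribute. By linearity it suffices to perturb one of them. It oscillates freely until it enters the window, and then it supplies a bounded vector.

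Decompose the perturbation in $O_j$ at time $t_j$ as $\alpha_j\mathcal V_j+v_j$, where $\mathcal V_j$ is the phase-space velocity of Eq.~\eqref{eq:BO} and $v_j$ is tangent to $\Sigma$. The linearized flow carries $\mathcal V_j$ to the velocity at the end of the stage. By Eq.~\eqref{eq:match}, after the window is shifted this velocity differs from $\mathcal V_{j+1}$ by $O(\delta^d)$, and only in its force components. Therefore
\begin{equation}
\alpha_{j+1}=\alpha_j-DT\,v_j,\qquad v_{j+1}=DP\,v_j+O(\delta^d|\alpha_{j+1}|).
\end{equation}
Choose a constant $M\ge1$ with $M\ge10\|DT\|$ at all stages. For $j\ge d$, the quantity $|\alpha_j|+M\|v_j\|$ grows by at most a factor $1+C\delta^d$ per stage. The first $d$ stages contribute a bounded factor. Within a stage we use Gronwall's inequality and $\int\|D^2\cE\|\,dt\le C$.
\end{proof}

\subsection{Quantum phonons}

We can now prove Theorem~\ref{th:Q}. The claim is trivial for $\eta>1$, so let $\eta\le1$. Setting $\sigma=\sqrt{hn}$, we then have
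\begin{equation}
h\le\sigma^2\le\delta^4,\qquad n\le\delta^{-d}.
\end{equation}

Let $q(t),p(t)$ be the trajectory of Eq.~\eqref{eq:BO}, and put $\zeta=x-q(t)$. Let $\cE^{(2)}$ be the second-order Taylor polynomial of $\cE_j$ at $q(t)$. We evolve the initial coherent state of the atoms by
\begin{equation}
ih\,\partial_t\phi=\Big[\tfrac12(\hat p^2+x^2)+\cE^{(2)}\Big]\phi .
\end{equation}
This Hamiltonian is quadratic. The state $\phi$ therefore remains a normalized Gaussian centered at $(q,p)$, and its fluctuation operators obey Eq.~\eqref{eq:lin}. Initially they are uncorrelated, with variance $h/2$.

By Lemma~\ref{l:lin}, the variances of $\zeta_k$ and $\hat p_k-p_k$ for $k\in O_j$ are at most $C\sigma^2$. By Wick's theorem, a product of $r\le4$ of these operators applied to $\phi$ has norm at most $C\sigma^r$. In what follows, $|\zeta|$ refers only to the atoms in $O_j$.

In stage $j$ we use the trial state $\Phi=b(t,\zeta)\phi$, where
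\begin{equation}
b=\chi+\zeta\cdot\nabla\chi+\tfrac12(\zeta\cdot\nabla)^2\chi+ihR\dot\chi .
\end{equation}
The coefficients are evaluated at $q(t)$, and $b$ is extended by zero outside $\Lambda_j$. Equation~\eqref{eq:der} gives $\|\Phi-\chi\phi\|\le C\sigma/\delta$. Direct differentiation yields
\begin{equation}
\Big[ih\partial_t-\tfrac12(\hat p^2+x^2)-H(x)\Big]\Phi
=\Big[ih\,\partial_tb+ih\nabla_\zeta b\cdot(\hat p-p)+\tfrac{h^2}2\nabla_\zeta^2b-\big(H_j(x)-\cE^{(2)}\big)b\Big]\phi-B,
\label{eq:res}
\end{equation}
where $\partial_tb$ is taken at fixed $\zeta$, and $B$ is the hopping out of the two ends of $\Lambda_j$.

Two cancellations occur. First, $(H_j-\cE)\chi=0$ identically near $q(t)$. The first three terms of $b$ thus contribute to $(H_j(x)-\cE^{(2)})b$ only at orders three and four in $\zeta$. Second, $\langle\chi,\dot\chi\rangle=0$, so $ih\dot\chi$ cancels against $(H_j(q)-\cE)\,ihR\dot\chi$.

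The linear and quadratic parts of $H_j(x)-\cE^{(2)}$ are bounded by $C|\zeta|$ and $C|\zeta|^2/\delta$. The window components of $\dot q$ and $\ddot q$ are bounded. With Eq.~\eqref{eq:der}, the surviving terms have the following norms, up to constants:
\begin{center}
\begin{tabular}{ll}
Taylor remainder & $\sigma^3\delta^{-2}+\sigma^4\delta^{-3}$\\
$\zeta$-dependent part of $H_j(x)-\cE^{(2)}$ acting on $hR\dot\chi$\quad\ & $h\sigma\delta^{-2}+h\sigma^2\delta^{-3}$\\
$h\,\partial_t(b-\chi)$ & $h\sigma\delta^{-2}+h\sigma^2\delta^{-3}+h^2\delta^{-3}$\\
$h\nabla_\zeta b\cdot(\hat p-p)$ & $h\sigma\delta^{-1}+h\sigma^2\delta^{-2}$\\
$h^2\nabla_\zeta^2b$ & $h^2\delta^{-2}$
\end{tabular}
\end{center}
Each is at most $C\sigma^3\delta^{-2}$.

The two end components of $b$ are bounded by $C\delta^d(1+|\zeta|/\delta+|\zeta|^2/\delta^2+h/\delta^2)$. The adjacent hopping amplitudes are bounded by $C\delta(1+|\zeta|)$. Hence $\|B\|\le C\delta^{d+1}$.

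The exact evolution is unitary, so Duhamel's formula bounds the error in one stage by $1/h$ times the time integral of the norm of Eq.~\eqref{eq:res}. We add the cost of replacing $\Phi$ by $\chi\phi$ at both ends of the stage, and the mismatch \eqref{eq:match}. The error per stage is at most
\begin{equation}
C\Big(\frac{\sigma^3}{h\delta^2}+\frac{\delta^{d+1}}h+\frac\sigma\delta+\delta^d\Big)\le\frac{C\eta}n .
\end{equation}
Initially $\|e_0-\chi_0\|\le C\delta$. Summing over at most $n$ stages, we arrive at
\begin{equation}
\big\|\Psi(t)-\chi_j(q(t))\otimes\phi(t)\big\|\le C(\delta+\eta),\qquad t_j\le t\le t_{j+1}.
\end{equation}
By Lemma~\ref{l:spec}, $\chi_j$ is $O(\delta)$ outside the sites $j$ and $j+1$. It equals $\pm e_j+O(\delta)$ at $t_j$ and $\pm e_{j+1}+O(\delta)$ at $t_{j+1}$. This proves Eq.~\eqref{eq:loc} and completes the proof of Theorem~\ref{th:Q}.\hfill$\square$

\subsection{Classical phonons}

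To prove Theorem~\ref{th:D}, we let $q$ solve Eq.~\eqref{eq:D} and define the stages by the zeros of $q_j$ as before. Consider the longest time interval, within the first $n$ stages, on which the path stays in $U$, the window momenta stay below a fixed large constant, and no stage lasts longer than $2\pi$. On this interval $\ddot q$ is bounded in the window, because $\|\psi\|=1$.

We insert $(\chi+ihR\dot\chi)\exp(-i\int\cE\,dt/h)$ into the equation for $\psi$. The residual consists of $h^2\partial_t(R\dot\chi)=O(h^2\delta^{-3})$ and a boundary term $O(\delta^{d+1})$. Summing over the stages as above, we find that $\psi$ is within $C\nu$ of $\chi_j$, up to a phase.

The force on the atoms in $O_j$ then differs from that of Eq.~\eqref{eq:BO} by $O(\nu)$. An atom ahead of $O_j$ couples only to sites outside $\Lambda_j$. It feels a force $O(\nu^2)$ and enters the window with amplitude $O(n\nu^2)$.

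By Lemma~\ref{l:map}, Eq.~\eqref{eq:contr} and the estimate for the first $d$ stages hold with $\mu+\nu+n\nu^2$ in place of $\mu$. When this number is small, the three conditions that define the time interval hold with a margin, so the interval contains all $n$ stages. The bounds on the densities follow from Lemma~\ref{l:spec}.\hfill$\square$

\section{Summary and conclusions}

We have proved that the tilted SSH-Fr\"ohlich chain with quantum optical phonons transports a non-spreading excitation over arbitrarily long distances, once the hopping and the phonon frequency are suitably small. The polaron occupies two sites, its velocity is known in closed form, and it tolerates every sufficiently weak on-site potential. The mechanism is an attracting sequence of level crossings, in which the wake absorbs the work of the force and perturbations of the intervals between hops decay geometrically. The transport effect found numerically in Ref.~\cite{Kosior} thus exists beyond the Davydov Ansatz.

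The result is asymptotic, and we have not evaluated $\delta_0$, $w_0$ or $C$. It does not certify the particular trajectories of Ref.~\cite{Kosior}. Their optical-phonon example has $f\approx0.04$, which is in our range, but it has $h\approx2$, sizable hopping and disorder larger than $F$, and it starts from the phonon vacuum. Transport from the vacuum, acoustic phonons, and the longer-range hopping omitted in Eq.~\eqref{eq:H} remain open.

\end{document}
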